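\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UT}{U_{\mathrm{T}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\erfc}{\operatorname{erfc}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Extreme first passage statistics of interacting diffusive searchers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many processes are set off by the first of $N$ diffusing particles to reach a target. If the particles are independent, this fastest first passage time (FPT) is asymptotic to $L^2/(4D\ln N)$. Real particles push on one another, and the product formula behind this result is then lost. We prove that the result survives for Brownian particles in dimension $d\le3$ with soft-core or screened Coulomb repulsion of any fixed strength, released at any fixed density a macroscopic distance from the target. No mean-field scaling is used. Our main theorem states that the interactions can be switched off after an arbitrarily small fraction of the search without changing the law of the first arrivals. Under mild geometric conditions, it yields every moment of the $k$th fastest FPT. For flat and spherical targets it also yields Gumbel fluctuations about a random center, and an explicit law for the gaps between arrivals that depends on neither the force nor the density. The proof rests on a new bound for the virial stress, obtained from entropic optimal transport.
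\end{abstract}

\maketitle

\section{Introduction}

A cell often responds as soon as one of many molecules reaches a receptor. The response time is then an extreme statistic, and it can be far shorter than the first passage time (FPT) of a typical molecule \cite{meerson2015,schuss2019}. Calcium signaling in dendritic spines is a standard example \cite{basnayake2019}.

Let $T_k$ be the $k$th fastest FPT among $N$ searchers with diffusivity $D$ that start a distance $L$ from a target. Extending work of Weiss, Shuler, and Lindenberg \cite{weiss1983}, Lawley \cite{lawley2020} proved that for independent searchers,
\begin{align}\label{formula}
\E[(T_k)^m]\sim (t_N)^m,\qquad t_N:=\frac{L^2}{4D\ln N},
\end{align}
where $f\sim g$ means $f/g\to1$. The formula is insensitive to external forces and to the reactivity of the target. Its proof, like most of the subject, starts from the identity $\P(T_1>t)=(\P(\tau>t))^N$, where $\tau$ is the FPT of one searcher.

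This identity fails for interacting searchers, and large $N$ is exactly when interactions are hardest to ignore. Ions repel each other and macromolecules crowd each other. The pressure in a dense cloud drives its expansion, and one might expect it to drive the leading searchers too. Does \eqref{formula} still hold, and if so, with which diffusivity? Are the fluctuations still Gumbel? Answers are known for exclusion processes with special algebraic structure \cite{conroy2022,conroy2025}, for maxima of mean-field systems \cite{klz}, and, at leading order, for searches so brief that the forces have no time to act \cite{bao2026}.

In this work, we answer these questions for Brownian particles with short-range repulsion at positive density. The interaction range is fixed, $L\to\infty$, and $N$ may be of order $L^d$. The search thus lasts for a diverging number of collision times.

To summarize, under the conditions given below we prove that \eqref{formula} holds with the bare diffusivity $D$. For flat and spherical targets, we also prove that the gaps between arrivals satisfy
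\begin{align}\label{gaps}
\frac{4D(\ln N)^2}{L^2}\,(T_{k+1}-T_k)\ \Rightarrow\ \frac{E_k}{k},\qquad k=1,2,\dots,
\end{align}
jointly in distribution, where $E_1,E_2,\dots$ are independent unit exponential random variables. Neither formula involves the pair potential.

\section{Main theorem}

Let $d\in\{1,2,3\}$ and measure length in units of the interaction range. The searchers obey
\begin{align}\label{sde}
\dd X_i=-D\sum_{j\ne i}\nabla V(X_i-X_j)\,\dd t+\sqrt{2D}\,\dd W_i,\qquad i=1,\dots,N,
\end{align}
where the $W_i$ are independent standard Brownian motions. The potential $V(x)=v(|x|)$ is fixed and is of one of two types.
\begin{itemize}
\item[(V1)] \emph{Soft core.} The function $v\in C^1(0,\infty)$ is nonincreasing and nonconstant, $v(\infty)=0$, and $|v'(r)|\le Ce^{-r}$. We set $\nabla V(0)=0$.
\item[(V2)] \emph{Screened Coulomb.} Here $d=3$ and $v(r)=v_0e^{-r}/r$ with $v_0>0$.
\end{itemize}
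Type (V1) includes harmonic, Hertzian, and Gaussian cores \cite{likos2001}. In that case \eqref{sde} is well posed because the drift is bounded \cite{veretennikov}. For (V2), the energy $H=\sum_{i<j}V(X_i-X_j)$ satisfies $\Delta H=2H$ away from collisions, so it is a Lyapunov function that prevents collisions and explosion.

Let $\mu$ be a probability measure with compact support $U_0\subset\R^d$, without atoms in case (V2). Let $\UT$ be a closed set at distance $1$ from $U_0$. We assume there is $c_0>0$ such that
\begin{align}\label{cork}
\UT\cap B(y,r)\text{ contains a ball of radius }c_0r\quad\text{for all }y\in\UT,\ 0<r\le1,
\end{align}
as is the case for Lipschitz domains. The initial positions are independent, with $X_i(0)/L$ distributed as $\mu$, and the target is $L\UT$. A searcher is \emph{active} until it hits the target. It is then absorbed, meaning that it stops moving and exerts no force. Let $T_k$ be the time of the $k$th absorption, with $T_k=\infty$ if there is none.

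We take $L\to\infty$ in either of two regimes, where $\kappa>0$ is arbitrary.
\begin{itemize}
\item[(S1)] \emph{Crowded source.} The measure $\mu$ has a bounded density, and $L^\kappa\le N\le L^d(\ln L)^{1/3}$.
\item[(S2)] \emph{Small population.} The measure $\mu$ is arbitrary, and $L^\kappa\le N\le L^{d-\kappa}$.
\end{itemize}
Regime (S1) contains every fixed density. Regime (S2) allows soft-core searchers to start all at one point. We say that an event holds \emph{with high probability} (whp) if it fails with probability $O((\ln L)^{-A})$ for every $A$.

Let $\F_s$ be the history up to time $s$. Let $\E_x$ and $\P_x$ refer to one free Brownian searcher started at $x$, and let $\tau$ be its FPT to the target.

\begin{theorem}\label{main}
Fix $\delta\in(0,1/4]$ in regime (S1), or $\delta\in[0,1/4]$ in regime (S2), and let $s=\delta t_N$. There is $\beta>0$ with the following property. Let $g:\R\to[0,\infty)$ be a nonincreasing function, which may depend on $L$ and on $\F_s$. Assume that $g$ is bounded by a fixed constant, vanishes after time $(1+\beta)t_N$, and has Lipschitz constant at most $DL^{\beta-2}$. Then for every $A$,
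\begin{align}\label{decouple}
\E\,\Big|\,\E\big[e^{-\sum_kg(T_k)}\,\big|\,\F_s\big]-\prod_{i=1}^N\E_{X_i(s)}\big[e^{-g(s+\tau)}\big]\Big|=O\big((\ln L)^{-A}\big).
\end{align}
\end{theorem}

The product in \eqref{decouple} is the Laplace functional of the arrival times when all forces are switched off at time $s$. The functions $g$ resolve times of order $L^{2-\beta}/D$, which is much finer than the scale in \eqref{gaps}. Thus the first arrivals feel the interactions only through an initial layer of time. In regime (S2) they do not feel them at all.

We now sketch the proof, taking $D=1$. Let $r_{ij}=|X_i-X_j|$, and let $\sigma_{ij}=r_{ij}|v'(r_{ij})|$ be the virial, or \emph{stress}, of a pair. Since action equals reaction, the contribution of the forces to the drift of a sum $\sum_i\chi(X_i)$ is \cite{irving1950}
\begin{align}\label{virial}
\sum_{i<j}\sigma_{ij}K_{ij}(\chi),\qquad K_{ij}(\chi):=\int_0^1\partial_{n}^2\chi\big(X_j+u(X_i-X_j)\big)\,\dd u,
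\end{align}
where $n=(X_i-X_j)/r_{ij}$. It is therefore enough to show that there is little stress per searcher ahead of the cloud. Low average density does not obviously imply this, since the few searchers there could form clumps, or chains that transmit the pressure of the bulk.

To rule this out, take $n$ searchers in a ball of radius $r$, with density $\vartheta=n/r^d\ll1$. Match them to points $y_i$ spread evenly over the ball, so as to maximize $\Phi=\sum_iX_i\cdot y_i$. This function is convex and is of size at most $nr^2$. Neighboring searchers are matched to points at least $\vartheta^{-1/d}$ apart. If $y_i-y_j$ has a sizable component along $X_i-X_j$, then repulsion increases $\Phi$ quickly. If not, the two searchers nearly tie for the same points, and thermal noise increases $\Phi$ quickly. In dimension $d\le3$, the two gains together dominate the stress of any cluster, however dense. Since $\Phi$ is bounded, the stress must be small.

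Appendix~\ref{astress} makes this precise with a smoothed and localized version of $\Phi$. Appendices~\ref{atotal} and \ref{afront} deduce that the bulk stays near the source and that its front is Gaussian. The proof is completed in Appendix~\ref{amain}.

\section{Applications of Theorem~\ref{main}}

In this section, we derive \eqref{formula} and \eqref{gaps} and examine the limits of their validity. Theorems~\ref{moments} and \ref{gumbel} are proved in Appendix~\ref{aapps}.

\subsection{The leading order formula}

For a crowded source, we must also show that enough searchers leave the cloud in the right direction. For this we assume the following.
\begin{itemize}
\item[(C)] There is a unit vector $e$ such that $x+e\in\UT$ for every $x$ that maximizes $e\cdot x$ over $U_0$.
\end{itemize}
Condition (C) holds for every target if $U_0$ is strictly convex. It holds for every source if the complement of $\UT$ is convex, which covers flat targets and escape from a convex domain. In both cases $e$ is the direction of a shortest segment from $U_0$ to $\UT$.

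\begin{theorem}\label{moments}
Fix $k\ge1$ and $\eps>0$. In both regimes, $T_k\ge(1-\eps)t_N$ whp. Assume further either (S2), or (S1) and (C). Then $T_k\le(1+\eps)t_N$ whp. If in addition $\R^d\setminus\UT$ is bounded, then \eqref{formula} holds for every $m\ge1$.
\end{theorem}

Hence, no fixed strength of repulsion and no fixed density changes the fastest FPT at leading order.

\subsection{Gumbel fluctuations and gaps between arrivals}

Take $s=t_N/4$ in regime (S1) and $s=0$ in regime (S2). Define
\begin{align}\label{Lambda}
\Lambda(t):=\sum_{i=1}^N\P_{X_i(s)}(\tau\le t-s),\qquad a_N:=\frac{t_N}{\ln N}.
\end{align}
Let $b_N$ be the solution of $\Lambda(b_N)=1$, or $b_N=t_N$ if there is none.

\begin{theorem}\label{gumbel}
Assume either (S2), or (S1) and (C). Suppose that $\UT$ is a half-space, or that $d=3$ and $\UT$ is a ball. Then $b_N/t_N\to1$ in probability, and for every $k$, conditionally on $\F_s$,
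\begin{align}\label{poisson}
\Big(\frac{T_j-b_N}{a_N}\Big)_{1\le j\le k}\Rightarrow\big(\ln(E_1+\dots+E_j)\big)_{1\le j\le k}.
\end{align}
\end{theorem}

The limit in \eqref{poisson} is the Poisson process with intensity $e^x\,\dd x$. In particular, $\P(T_1>b_N+xa_N)\to\exp(-e^x)$. The interactions enter only through the center $b_N$. This cancels from the gaps, and \eqref{gaps} follows since the gaps of the limit are independent exponentials with rates $1,2,\dots$.

\subsection{Release from a point}

Suppose that $N\le L^{d-\kappa}$ soft-core searchers start at a single point. Their energy is then of order $N^2$, and the cloud begins by exploding. Nevertheless, Theorem~\ref{main} applies with $s=0$, and the product in \eqref{decouple} is exactly the Laplace functional for $N$ independent searchers. For a flat target, $N\erfc(L/\sqrt{4Db_N})=1$, and so
\begin{align*}
\frac{T_1-t_N}{a_N}-\frac12\ln(\pi\ln N)\ \Rightarrow\ \ln E_1.
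\end{align*}
This agrees with the independent case \cite{lawley2020gumbel}, including both the constant and the $\ln\ln N$ correction.

\subsection{Very high density}

Some bound on the density is necessary. Consider (V2) with $\R^3\setminus\UT$ bounded. Until time $T_1$, the searchers lie in a ball of radius $CL$. Counting pairs in unit cubes gives $\sum_{i<j}\sigma_{ij}\ge H\ge cN^2/L^3-CN$. By \eqref{virial}, the sum $\sum_i|X_i|^2\le CNL^2$ then grows at rate at least $cDN^2/L^3$ once $N/L^3$ is large. Therefore,
\begin{align*}
\E[T_1]\le \frac{CL^5}{DN},
\end{align*}
and \eqref{formula} fails if $N\gg L^3\ln L$. The range of $N$ in (S1) is thus optimal up to a factor of $(\ln L)^{2/3}$.

\section{Discussion}

We have shown that the formula \eqref{formula} does not depend on the searchers being independent. It holds at positive density for the repulsive forces (V1) and (V2), and the fluctuations remain Gumbel. The reason is that the fastest searchers leave the crowd almost at once. They travel through a gas whose density is a negative power of $N$, and such a gas cannot carry stress.

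The closest earlier work is that of Bao \cite{bao2026}, who keeps both the interaction range and the distance $L$ fixed as $N\to\infty$. He shows that interactions cannot beat the $1/\ln N$ scale if the drift accumulated during the search is small, and that repulsion cannot delay the first arrival at a flat target. Together these give the constant in \eqref{formula} for the mean of $T_1$, for a sparse layer of searchers parallel to the target. For forces of order one, the drift condition requires $L=O(\ln N)$, whereas here $L$ is a power of $N$. Our use of convex test functions in Appendix~\ref{aapps} is close in spirit to his comparison with free searchers. His order-of-magnitude bounds also cover forces that we do not treat, such as Lennard-Jones forces.

For lattice models, Conroy and Sethuraman \cite{conroy2022} proved a Gumbel law for the leading particle of the symmetric exclusion process, settling a problem of Arratia \cite{arratia1983}. With Gonz\'alez Casanova, they extended it to $K$-exclusion and asked whether such a law is universal for symmetric interactions \cite{conroy2025}. Their proofs use negative dependence and a stirring representation, for which no analog is available in \eqref{sde}. Theorem~\ref{gumbel} gives a positive answer, in first passage form, for a class of systems without this structure. Extremes of mean-field diffusions are treated in \cite{klz}, and the escape of interacting particles is studied by macroscopic fluctuation theory in \cite{agranov2018}.

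Several of our tools have antecedents. Pairing a positive tensor with a convex potential is the idea behind the Alexandrov--Krylov estimates \cite{krylov1976} and Serre's compensated integrability \cite{serre2018}. The smoothing in Appendix~\ref{astress} is the entropic regularization of optimal transport \cite{cuturi2013}, and the weights in Lemma~\ref{gauss} follow Davies \cite{davies1987}. To our knowledge, the particle-level estimate in Proposition~\ref{stress} is new. It needs no local equilibrium and no assumption on the initial configuration.

Our results leave some questions open. For a crowded source, we do not show that $b_N$ is deterministic on the scale $a_N$. We expect it to be determined by the nonlinear diffusion at the edge of the cloud. We also expect that (C) is unnecessary. We have not treated attraction, dimensions $d\ge4$, or the obstacles and variable diffusivities allowed in \cite{lawley2020}. Hard spheres appear to need a new idea, since they admit rigid packings of arbitrarily low density \cite{dennis2022}.

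\appendix

\section{A dilute gas carries little stress}\label{astress}

In the appendices we rescale time so that $D=1$, and we take $L$ large. The positive constants $C$ and $c$ do not depend on $L$. Set
\begin{align*}
\ell:=\ln L,\qquad \gamma:=\frac1{d+1},\qquad\rho(x):=\dist(x,LU_0),\qquad \lambda:=\frac{2\ln N}{L},
\end{align*}
so that $e^{\lambda L}=N^2$ and $e^{\lambda^2t_N}=N$. A quantity is \emph{negligible} if it is $O(L^{-A})$ for every $A$. We use without comment that a continuous martingale with quadratic variation at most $Q$ exceeds $\ell\sqrt Q$ in absolute value with negligible probability.

Sums over searchers include the absorbed ones unless we say otherwise. Sums over pairs involve only active searchers. It\^o's formula and \eqref{virial} show that $\sum_i\chi(X_i,t)$ has drift
\begin{align}\label{ito}
\sum_i\partial_t\chi(X_i,t)+\sum_{i\text{ active}}\Delta\chi(X_i,t)+\sum_{i<j}\sigma_{ij}K_{ij}(\chi).
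\end{align}
Both (V1) and (V2) satisfy
\begin{align}\label{sigma}
r|v'(r)|\le Cr^{-d}\min\{r,1/r\},\qquad r|v'(r)|\le C\big(v(r)+e^{-r/2}\big).
\end{align}
Pairs with $r_{ij}>\ell^2$ have negligible stress and contribute negligibly to every sum below, so we omit them. For $E\subset\R^d$, let $S(E)$ be the sum of $\sigma_{ij}$ over the pairs with at least one member in $E$, and let $S=S(\R^d)$.

\begin{prop}\label{stress}
Let $z\in\R^d$, $t_0\ge0$, $L^{1/2}\le r\le L$, and $1\le n\le r^d$, and set $\vartheta=n/r^d$. Outside an event of negligible probability, the following holds for all $t\in[t_0,t_0+r^2]$. If $B(z,3r)$ contains at most $n$ searchers at every time in $[t_0,t]$, then
\begin{align}\label{key}
\int_{t_0}^tS(B(z,r))\,\dd u\le C\vartheta^\gamma\Big[(n+\ell^2)r^2+\int_{t_0}^tS(B(z,3r))\,\dd u\Big].
\end{align}
The estimate is uniform in $z,t_0,r,n$ and in the initial configuration.
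\end{prop}

\begin{proof}
Take $z=0$. We treat separately the pairs with $q/2<r_{ij}\le q$, for each power of two $q\le2\ell^2$. Set
\begin{align*}
G:=\big(\vartheta\min\{q,1/q\}\big)^{-\gamma}\ge1,\qquad a:=Gq,\qquad b:=\frac{10^{-4}}{Gq^2},\qquad Y:=a\mathbb{Z}^d\cap B(0,r),\qquad\omega:=\frac{4n}{|Y|}.
\end{align*}
Since $\vartheta\ge r^{-d}$, we have $a\le Cr^{3/4}\ell^3$. Hence $\omega\le C\vartheta a^d$ and $br^2\ge r/q$. Since $|Y|\le C(r/q)^d$, the quantity $N|Y|e^{-br^2}$ is negligible, uniformly in $q$.

\emph{Step 1: The transport functional.}
Let $0\le\zeta\le1$ be a smooth cutoff that is supported in $B(0,2r)$ and equals $1$ on $B(0,3r/2)$, with $|\nabla\zeta|\le C/r$ and $|\nabla^2\zeta|\le C/r^2$. We call $B(0,3r/2)$ the \emph{inner ball}. For $y\in Y$, define the payoff
\begin{align*}
c(x,y):=\zeta(x)\,(x\cdot y+4r^2)-r^2.
\end{align*}
Then $|c|\le5r^2$, $|\nabla_xc|\le Cr$, and $|\nabla_x^2c|\le C$. Also $c\ge r^2$ in the inner ball, and $c=-r^2$ outside $B(0,2r)$. Add a further destination $*$ with $c(x,*)=0$. For prices $\pi\in\R^Y$, with $\pi_*=0$, let
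\begin{align*}
\varphi(x):=\frac1b\ln\sum_{y\in Y\cup\{*\}}e^{b(c(x,y)-\pi_y)}\ge0,\qquad p_x(y):=e^{b(c(x,y)-\pi_y-\varphi(x))}.
\end{align*}
Thus $p_x$ is a probability on $Y\cup\{*\}$. If $x_i$ are the positions of the active searchers, write $p_i=p_{x_i}$ and define
\begin{align}\label{Phi}
\Phi:=\min_{\pi\in\R^Y}\Big\{\sum_i\varphi(x_i)+\omega\sum_{y\in Y}\big(\pi_y+b^{-1}e^{-b\pi_y}\big)\Big\}.
\end{align}
The expression in braces is coercive in $\pi$ and has positive definite Hessian. The minimizer is therefore unique, and it and $\Phi$ are smooth functions of the positions. From now on $\pi$ is the minimizer. It satisfies
\begin{align}\label{capacity}
\sum_ip_i(y)=\omega\,(1-e^{-b\pi_y})\le\omega,\qquad y\in Y,
\end{align}
and in particular $\pi\ge0$.

Suppose $B(0,3r)$ contains at most $n$ searchers. Those outside $B(0,2r)$ put negligible total mass on $Y$. The sum of \eqref{capacity} over $y$ is thus at most $2n=\omega|Y|/2$, and so $e^{-b\pi_y}\ge1/2$ for some $y$. It follows that
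\begin{align}\label{optout}
p_x(*)\le2e^{-br^2}\le0.01\quad\text{for $x$ in the inner ball}.
\end{align}
Taking $\pi=0$ in \eqref{Phi} gives $0\le\Phi\le Cnr^2$. Removing a searcher from $B(0,2r)$ lowers $\Phi$ by at most $6r^2$, as we see by using the prices of the smaller configuration in \eqref{Phi}. Removing any other searcher lowers it by a negligible amount.

\emph{Step 2: Derivatives.}
By the envelope theorem, $\nabla_i\Phi=\nabla\varphi(x_i)$, which is bounded by $Cr$ and vanishes outside $B(0,2r)$. The generator $\mathcal L$ of \eqref{sde} thus gives
\begin{align}\label{LPhi}
\mathcal L\Phi=\sum_i\Delta_i\Phi+\sum_{i<j}\sigma_{ij}K_{ij}(\varphi).
\end{align}
Let $\xi$ be a unit vector. With the prices held fixed,
\begin{align*}
\partial_\xi^2\varphi(x)=\E_{p_x}[\partial_\xi^2c]+b\Var_{p_x}(\partial_\xi c).
\end{align*}
The second derivative of a nondegenerate minimum is the minimum of the second variation. Hence, if only $x_i$ is moved in the direction $\xi$,
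\begin{align}\label{hessian}
\partial^2_{i,\xi}\Phi=\E_{p_i}[\partial_\xi^2c]+b\min_{u}\Big\{\Var_{p_i}(\partial_\xi c-u)+\sum_{j\ne i}\Var_{p_j}(u)+\omega\sum_{y\in Y}e^{-b\pi_y}u_y^2\Big\},
\end{align}
where $u\in\R^Y$ and $u_*=0$.

In the inner ball, $\partial_\xi^2c=0$ and $\partial_\xi c=\xi\cdot y$, if we identify $*$ with the zero vector. So $\varphi$ is convex there, and $\Delta_i\Phi\ge0$ for the searchers there. In general, $\Delta_i\Phi\ge-C$ and $K_{ij}(\varphi)\ge-C$. These two quantities vanish unless the searcher, or the pair, lies in $B(0,3r)$.

\emph{Step 3: Flat pairs.}
Consider the pairs that have a member in $B(0,r)$ and satisfy $q/2<r_{ij}\le q$. They lie in the inner ball. Let $S_q$ be their total stress. Call such a pair \emph{flat} if $K_{ij}(\varphi)\le G$, and let $M_i$ be the number of flat pairs containing $i$. We claim that for each $i$ in the inner ball,
\begin{align}\label{flat}
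M_i\le C\vartheta a^d\,(1+\Delta_i\Phi).
\end{align}

Assume $M_i\ge1$ and fix a flat pair $\{i,j\}$. In the inner ball, $p_x$ is an exponential family. The symmetrized relative entropy of $p_x$ and $p_{x'}$ is therefore
\begin{align*}
b\,(x-x')\cdot(\nabla\varphi(x)-\nabla\varphi(x')).
\end{align*}
By convexity, this is at most $bq^2G=10^{-4}$ for any two points on the segment of a flat pair. By Pinsker's inequality, their laws are within $0.01$ in total variation.

Since $K_{ij}(\varphi)\le G$, some $x'$ on the segment from $x_i$ to $x_j$ has $\Var_{p_{x'}}(\xi\cdot y)\le G/b=10^4a^2$, where $\xi$ is the direction of the segment. By Chebyshev's inequality, there is a slab of half-width $10^3a$ with $p_{x'}$-mass at least $0.99$. Its $p_i$-mass is at least $0.98$.

Next let $m=\min\{p_i,p_j\}$, which has mass at least $0.99$. Define
\begin{align*}
W^2:=\min_{y_0\in\R^d}\sum_y|y-y_0|^2m(y).
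\end{align*}
The closed ball of radius $10W$ about the minimizer has $m$-mass, and hence $p_i$-mass, at least $0.98$. Let $Y'$ be the set of points of $Y$ in both this ball and the slab. By \eqref{optout}, $p_i(Y')\ge0.95$. Hence $p_k(Y')\ge1/2$ for every $k$ that forms a flat pair with $i$. Summing \eqref{capacity} over $Y'$ gives
\begin{align}\label{count}
M_i\le2\omega|Y'|\le C\omega(1+W/a)^{d-1}\le C\vartheta a^d(1+W^2/a^2).
\end{align}
The last inequality is where we need $d\le3$.

Now keep only the variances for $i$ and $j$ in \eqref{hessian}. Since $m\le p_i$ and $m\le p_j$,
\begin{align*}
\Var_{p_i}(\xi\cdot y-u)+\Var_{p_j}(u)\ge\frac12\min_{h\in\R}\sum_y(\xi\cdot y-h)^2m(y)
\end{align*}
for all $u$ and $\xi$. Summing over the coordinate directions yields $\Delta_i\Phi\ge bW^2/2$. Since $ba^2=10^{-4}G$ and $G\ge1$, this and \eqref{count} prove \eqref{flat}.

By \eqref{sigma}, each pair at this scale satisfies
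\begin{align*}
\sigma_{ij}\,\vartheta a^d\le C\vartheta\min\{q,1/q\}\,G^d=C/G.
\end{align*}
So the flat pairs have total stress at most $(C/G)\sum_i(1+\Delta_i\Phi)$, where the sum is over the inner ball. Each of the other pairs has $\sigma_{ij}\le\sigma_{ij}K_{ij}(\varphi)/G$. Comparing with \eqref{LPhi} and using Step 2, we obtain
\begin{align}\label{pointwise}
S_q\le\frac CG\big(\mathcal L\Phi+Cn+CS(B(0,3r))\big).
\end{align}

\emph{Step 4: Integration in time.}
Sum \eqref{pointwise} over $q\ge q_0$, noting that $\sum_q1/G\le C\vartheta^\gamma$. Apply It\^o's formula to $\Psi=\sum_{q\ge q_0}\Phi/G$, stopped when $B(0,3r)$ first contains more than $n$ searchers. We have $0\le\Psi\le C\vartheta^\gamma nr^2$. At most $n$ absorptions occur in the ball, so the downward jumps of $\Psi$ also total at most $C\vartheta^\gamma nr^2$. The martingale part has quadratic variation at most $C\vartheta^{2\gamma}nr^4$. Outside an event of negligible probability, it is therefore bounded by $C\vartheta^\gamma(n+\ell^2)r^2$. This proves \eqref{key} for the pairs with $r_{ij}>q_0/2$. No constant depends on $q_0$, and monotone convergence as $q_0\to0$ completes the proof.
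\end{proof}

\section{The total stress}\label{atotal}

Let $t_*:=1.1\,t_N$, so that $t_*\le CL^2/\ell$. Let $\Theta$ be the smallest of three times: $t_*$, the first time that some $\rho(X_i)$ reaches $3L$, and the time of the $\lceil L^{1/2}\rceil$th absorption. We show in Lemma~\ref{gauss} that $\Theta=t_*$ whp.

\begin{lemma}\label{total}
With high probability, $\int_0^\Theta S\,\dd t\le C\min\{NL^2,\,L^{d+2}\ell^{-1/3}\}$.
\end{lemma}

\begin{proof}
By \eqref{ito}, $\sum_i|X_i|^2$ has drift at least $2S$. Up to time $\Theta$, it is at most $CNL^2$ and its quadratic variation is at most $CNL^4$. This gives the first bound, which implies the second in regime (S2).

Assume (S1), and let $E:=L^d\ell^{2/3}\ge\max\{N,N^2/L^d\}$. Partition space into cubes so small that $V\ge c$ within each cube, and let $n_Q$ be the number of active searchers in the cube $Q$. Then $\sum_{i<j}e^{-r_{ij}/2}\le C\sum_Qn_Q^2\le C(N+H)$, and so $S\le C(N+H)$ by \eqref{sigma}. It suffices to prove that whp,
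\begin{align}\label{energy}
\int_0^\Theta H\,\dd t\le CEt_*.
\end{align}
Since $V\in L^1\cap L^2$, the initial energy has mean at most $CE$ and variance at most $CL^d\ell$. Hence $H(0)\le CE$ whp, and we restrict to this event.

We first prove \eqref{energy} for a \emph{delayed} system. Let $h=L^{-p}$, with $p$ to be chosen. In the delayed system, a searcher that hits the target keeps moving and interacting until the next multiple of $h$, and it is then removed. Let $\widetilde H$ be the energy of the searchers present. Let $\widetilde\Theta$ be the smallest of $t_*$, the first exit of one of them from $B:=\{\rho<4L\}$, and the time of the $\lceil L^{1/2}\rceil$th hit.

The initial density is at most $Ke^{-\widetilde H}$, with $K=(CL^{-d})^Ne^{CE}$. Fix a schedule that specifies which searchers are removed at which multiples of $h$. Before $\widetilde\Theta$, there are at most $(Nt_*/h+1)^{\lceil L^{1/2}\rceil}\le e^L$ schedules. Between removals, the bound on the density is preserved because $e^{-\widetilde H}\dd x$ is invariant. Restricting to an event only lowers the density. Since $V\ge0$, removing a searcher that lies in $B$ multiplies $K$ by at most $|B|$. Therefore,
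\begin{align*}
\P\big(t<\widetilde\Theta,\ \widetilde H(t)>u\big)\le e^LK|B|^Ne^{-u}\le e^{CE-u}.
\end{align*}
Integrating in $u$ and $t$ and using Markov's inequality gives \eqref{energy} for the delayed system.

Moreover, whp all pair forces in the delayed system are at most $L^{13}$ until $\widetilde\Theta$. This is trivial for (V1). For (V2), removals lower the energy, and between them
\begin{align*}
\dd\widetilde H=2\widetilde H\,\dd t+\dd M-\tfrac12\dd\langle M\rangle
\end{align*}
for a continuous local martingale $M$. Since $\P(\sup(M-\frac12\langle M\rangle)\ge L)\le e^{-L}$, we get $\sup\widetilde H\le L^6$ whp. The bound on the forces follows from $|\nabla V|\le C(1+V^2)$.

Finally, extend the true system by letting each absorbed searcher diffuse freely, without interacting, until the next multiple of $h$. Stop both systems at $\widetilde\Theta$, or earlier if a pair force of the delayed dynamics exceeds $L^{13}$. As functionals of the path, the two drifts differ for a total time at most $Nh$, and by at most a fixed power of $L$. By Girsanov's theorem and Pinsker's inequality, the stopped laws are within $1/L$ in total variation if $p$ is large. The bounds above thus hold whp for the extended true system. In that system $H\le\widetilde H$, and $\Theta\le\widetilde\Theta$ unless a free searcher travels a distance $L$ in time $h$. This proves \eqref{energy}.
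\end{proof}

\section{The front of the cloud}\label{afront}

For $\eta\ge0$, define
\begin{align*}
n(\eta):=\max_{t\le\Theta}\#\{i:\rho(X_i(t))\ge\eta L\},\qquad \Sigma(\eta):=\frac1{L^2}\int_0^\Theta S(\{\rho\ge\eta L\})\,\dd t.
\end{align*}
We first show that the gas away from the source is dilute.

\begin{lemma}\label{dilute}
For every $\eta>0$ and $A>0$, we have $n(\eta)\le L^d\ell^{-A}$ whp.
\end{lemma}

\begin{proof}
Let $0\le\eta<\eta'$. Take a smooth $\chi\ge0$ that vanishes where $\rho\le(\eta+\eta')L/2$ and equals $1$ where $\rho\ge\eta'L$, with $|\nabla\chi|\le C/L$ and $|\nabla^2\chi|\le C/L^2$. By \eqref{ito}, whp
\begin{align}\label{iterate}
n(\eta')\le C\big(n(\eta)/\ell+\Sigma(\eta)+\ell\sqrt N\big).
\end{align}
Let $\mathcal P(A)$ be the statement that for each $\eta>0$, whp $n(\eta)+\Sigma(\eta)\le CL^d\ell^{-A}$. Lemma~\ref{total} and \eqref{iterate} with $\eta=0$ give $\mathcal P(1/3)$.

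Assume $\mathcal P(A)$ with $A\ge1/3$, and let $0<\eta<\eta'<1$. Cover $\{\eta'L\le\rho\le3L\}$ by a bounded number of balls that are centered in this set and have radius $r=(\eta'-\eta)L/5$. Since $t_*\le r^2$, Proposition~\ref{stress} with $n=CL^d\ell^{-A}$ gives $\Sigma(\eta')\le CL^d\ell^{-A(1+\gamma)}$ whp. Another use of \eqref{iterate} gives $\mathcal P(A+\gamma/3)$. The lemma follows by induction.
\end{proof}

Next we sum Proposition~\ref{stress} against a weight.

\begin{lemma}\label{weighted}
Let $w(x,t)>0$ be deterministic, with $|\nabla\ln w|\le C\ell/L$, $|\partial_t\ln w|\le C\ell^2/L^2$, and $w(\cdot,0)\le L^C$ on $LU_0$. Let $\eta>0$, and suppose that $n(\eta)\le\bar n$ whp, where $\bar n\le L^d\ell^{-2d-1}$. Then whp, for all $t\le\Theta$ and up to a negligible error,
\begin{align}\label{wstress}
\int_0^t{\sum_{i<j}}'\sigma_{ij}\,w(X_i,u)\,\dd u\le\ell^{C_1}L^2\Big(\frac{\bar n}{L^d}\Big)^{\gamma}\max_{u\le t}\sum_iw(X_i(u),u).
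\end{align}
Here $\sum'$ is over the pairs in $\{\rho\ge2\eta L\}$, and $C_1$ depends only on $d$. In regime (S2), the bound \eqref{wstress} holds with $\bar n=N$ and the sum over all pairs.
\end{lemma}

\begin{proof}
Let $r=L/\ell^2$. A \emph{cell} is the product of a ball $B(z,r)$, with $z\in(r/2)\mathbb{Z}^d$ and $\rho(z)\le4L$, and a time interval $[jr^2,(j+1)r^2]$ with $jr^2\le t_*$. There are at most $C\ell^{2d+4}$ cells. Whp, Proposition~\ref{stress} holds for all cells and all integers $1\le n\le r^d$. Define
\begin{align*}
\widetilde w:=w\min\{1,e^{(\rho-2\eta L)/r}\}.
\end{align*}
This varies by at most a constant factor over any cell, even after its ball is enlarged to $B(z,4r)$.

If $B(z,3r)$ is not contained in $\{\rho\ge\eta L\}$, then $\widetilde w$ is negligible on the cell. By Lemma~\ref{total}, so is the stress in the cell weighted by $\widetilde w$. For any other cell, let $n\le\bar n$ be the largest number of searchers in $B(z,3r)$ during the part of its time interval before $t$. If $n=0$, the cell has no stress. Otherwise, multiply \eqref{key} by the largest value of $\widetilde w$ on the cell. The product of this value and $n$ is at most $CZ$, where $Z$ is the maximum in \eqref{wstress}.

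Let $I$ be the integral up to time $t$ of the stress of all pairs, weighted by $\widetilde w$. The enlarged balls have bounded overlap, so summing over cells gives
\begin{align*}
I\le C\Big(\frac{\bar n}{r^d}\Big)^\gamma\big(\ell^{2d+2}L^2Z+I\big),
\end{align*}
up to a negligible error. Since $I<\infty$ and $\bar n/r^d\le1/\ell$, the last term can be absorbed on the left. This proves \eqref{wstress}. In regime (S2), every ball contains at most $N$ searchers, and the same proof applies with $\widetilde w=w$.
\end{proof}

We can now prove a Gaussian bound with the sharp constant.

\begin{lemma}\label{gauss}
Let $0\le\nu\le C\ell/L$ and $\eps>0$. With high probability, $\Theta=t_*$ and
\begin{align}\label{gaussian}
\sum_{i=1}^N\exp\big(\nu\rho(X_i(t))-\nu^2t\big)\le NL^\eps\quad\text{for all }t\le t_*.
\end{align}
\end{lemma}

\begin{proof}
Fix a small $\eta>0$, and let $f$ be a mollification of $(\rho-3\eta L)_+$ at scale $\eta L/2$. Then $|\nabla f|\le1$, $|\nabla^2f|\le C_\eta/L$, and $f\ge\rho-4\eta L$. Also $f=0$ where $\rho\le5\eta L/2$. Define
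\begin{align*}
w:=\exp\big(\nu f-\nu^2t-dC_\eta\nu t/L\big),\qquad Z(t):=\sum_iw(X_i(t),t).
\end{align*}
Then $\partial_tw\le0$, $(\partial_t+\Delta)w\le0$, and $Z(0)=N$. By \eqref{ito}, $Z-I$ is a local supermartingale, where $I(t)=\int_0^t\sum_{i<j}\sigma_{ij}K_{ij}(w)\,\dd u$.

Only pairs in $\{\rho\ge2\eta L\}$ contribute to $I$, and $|\nabla^2w|\le C\ell^2L^{-2}w$. By Lemmas~\ref{dilute} and \ref{weighted}, for any $A$, whp
\begin{align}\label{Ibound}
|I(t)|\le\ell^{-A}\Big(1+\max_{u\le t}Z(u)\Big)\quad\text{for all }t\le\Theta.
\end{align}
Let $K=NL^{\eps/2}$. Stop at $\Theta$, or when $Z$ reaches $K$, or when $|I|$ reaches $3\ell^{-A}K$. By \eqref{Ibound}, whp the last of these does not come first. The stopped process $Z-I+3\ell^{-A}K$ is a nonnegative supermartingale. Hence it reaches $K$ with probability at most $N/K+3\ell^{-A}$. As $A$ is arbitrary, whp $Z<K$ until $\Theta$. Since $e^{\nu\rho-\nu^2t}\le Ce^{4\eta\nu L}w$, taking $\eta$ small proves \eqref{gaussian} for $t\le\Theta$.

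Apply this with $\nu=\lambda$ and $\eps<\min\{\kappa,0.1\}$. A searcher with $\rho=3L$ would contribute at least $N^{4.9}>NL^\eps$ to the sum. Each absorbed searcher contributes at least $N^{0.9}$, so at most $N^{0.1}L^\eps<L^{1/2}$ are absorbed. Hence $\Theta=t_*$.
\end{proof}

Lemma~\ref{gauss} has two consequences. An absorption at time $t$ contributes at least $N^{2-t/t_N}$ to \eqref{gaussian} with $\nu=\lambda$. Therefore, for each $\eps>0$, whp
\begin{align}\label{lower}
T_1\ge(1-\eps)t_N.
\end{align}
Taking $\nu=\eta L/(2t_*)$ shows that for each $\eta>0$ there is $c_\eta>0$ such that whp
\begin{align}\label{poly}
n(\eta)\le L^{d-c_\eta}.
\end{align}

\section{Proof of Theorem~\ref{main}}\label{amain}

We use small exponents $\alpha$, $\beta$, and $\eps$. First $\alpha$ is chosen in terms of $\delta$ and $\kappa$, and then $\beta$ and $\eps$ are chosen in terms of $\alpha$. Let
\begin{align*}
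r:=L^{1-\alpha},\qquad T:=(1+\beta)t_N,\qquad\hat g:=1-e^{-g},\qquad w(x,t):=\exp\big(\lambda(\rho(x)-L)+\lambda^2(T-t)\big).
\end{align*}
Note that $T+r^2\le t_*$. By Lemma~\ref{gauss}, whp
\begin{align}\label{wsum}
\sum_iw(X_i(t),t)\le N^\beta L^\eps\quad\text{for all }t\le t_*.
\end{align}

\emph{Step 1: Test functions.}
Write $U=L\UT$. Let $U^+(h)$ be the closed $h$-neighborhood of $U$, and let $U^-(h)=\{x:B(x,h)\subset U\}$. For a closed set $E$, let $\tau_E$ be its hitting time by a free searcher, and set
\begin{align*}
\psi_E(x,t):=\E_x[\hat g(t+\tau_E)].
\end{align*}
Since $\hat g$ is nonincreasing, the Markov property gives $(\partial_t+\Delta)\psi_E\le0$ in the sense of distributions, with equality off $E$.

Fix a smooth probability density supported in $\{|z|<1,\ 0<u<1\}$. Let $\psi^+$ and $\psi^-$ be the respective averages against it of
\begin{align*}
\psi_{U^+(r)}(x+rz,\,t-r^2u)\qquad\text{and}\qquad\psi_{U^-(2r)}(x+rz,\,t+r^2u).
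\end{align*}
These functions are smooth, vanish for $t\ge T+r^2$, and satisfy $\psi^-\le\psi_U\le\psi^+\le1-c$. Furthermore,
\begin{align}\label{super}
(\partial_t+\Delta)\psi^+\le0\text{ everywhere},\qquad(\partial_t+\Delta)\psi^-=0\text{ off }U,\qquad\psi^-\le\hat g\le\psi^+\text{ on }U.
\end{align}

To reach $U^+(2r)$ from $x$, a searcher must travel at least $L-2r-\rho(x)$. Apply the maximal inequality to the exponential martingale with rate $\lambda$, along each direction in a $1/\ell$-net of the unit sphere. Since $\lambda r\to0$, this gives
\begin{align}\label{hit}
\P_x\big(\tau_{U^+(2r)}\le T+r^2-t\big)\le\ell^Cw(x,t)\quad\text{for }t\le T+r^2.
\end{align}
Differentiating the averaging kernel then yields
\begin{align}\label{second}
|\nabla^2\ln(1-\psi^\pm)|\le\ell^Cr^{-2}w.
\end{align}

\emph{Step 2: The two test functions are close.}
We claim that a free searcher started in $U^+(2r)$ reaches $U^-(3r)$ within time $L^{2-\alpha}$, except with probability $CL^{-c\alpha}$. Let $y\in U$ be within $2r$ of its starting point. Consider the dyadic radii $h$ between $Cr$ and $L^{1-3\alpha/4}$, of which there are at least $c\alpha\ell$. By \eqref{cork}, $U^-(3r)\cap B(y,h)$ contains a ball of radius $c_0h/2$. From any point of $\partial B(y,h)$, the searcher hits this ball before leaving $B(y,2h)$ with probability at least $c$. It thus fails at every scale with probability at most $L^{-c\alpha}$. It leaves $B(y,2L^{1-3\alpha/4})$ within time $L^{2-\alpha}$, except with probability $CL^{-\alpha/2}$. This proves the claim.

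By construction,
\begin{align*}
\psi^+(x,t)\le\E_x[\hat g(t-r^2+\tau_{U^+(2r)})],\qquad\psi^-(x,t)\ge\E_x[\hat g(t+r^2+\tau_{U^-(3r)})].
\end{align*}
The claim, the Lipschitz bound on $g$, and \eqref{hit} give $\psi^+-\psi^-\le\ell^C(L^{-c\alpha}+L^{\beta-\alpha})w$. If $\beta$ and $\eps$ are small compared with $\alpha$, then \eqref{wsum} implies that whp
\begin{align}\label{close}
\sum_i(\psi^+-\psi^-)(X_i(s),s)\le L^{-c}.
\end{align}

\emph{Step 3: The forces do not contribute.}
For $t\ge s$, define
\begin{align*}
\Pi^\pm(t):=\exp\Big(-\sum_{T_k\le t}g(T_k)\Big)\prod_{i\text{ active}}\big(1-\psi^\pm(X_i(t),t)\big).
\end{align*}
At an absorption, a factor $1-\psi^\pm$ is replaced by $1-\hat g$. By \eqref{super}, $\Pi^+$ jumps up and $\Pi^-$ jumps down. Between absorptions, the drift of $\Pi^\pm$ is
\begin{align*}
\Pi^\pm\Big[-\sum_{i\text{ active}}\frac{(\partial_t+\Delta)\psi^\pm}{1-\psi^\pm}(X_i,t)+J^\pm\Big],\qquad J^\pm:=\sum_{i<j}\sigma_{ij}K_{ij}\big(\ln(1-\psi^\pm)\big).
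\end{align*}
Let $A^\pm(t)=\int_s^t|J^\pm|\,\dd u$. By \eqref{super}, $\Pi^+e^{A^+}$ is a local submartingale and $\Pi^-e^{-A^-}$ is a local supermartingale.

We bound $A^\pm$ using \eqref{second}. Suppose first that $\delta>0$, and take $\eta=\delta/16$. For the pairs in $\{\rho\ge2\eta L\}$, we use Lemma~\ref{weighted} together with \eqref{poly} and \eqref{wsum}. The remaining pairs lie in $\{\rho\le3\eta L\}$. There, for $t\ge s$,
\begin{align*}
w\le N^{6\eta-1+\beta-\delta}\le N^{-1+\beta-\delta/2},
\end{align*}
and the total stress integrates to at most $CNL^2$ by Lemma~\ref{total}. Hence whp,
\begin{align*}
A^\pm(T+r^2)\le\ell^CL^{2\alpha}N^\beta\big(L^{\eps-\gamma c_\eta}+N^{-\delta/2}\big).
\end{align*}
In regime (S2), the last part of Lemma~\ref{weighted} gives the bound $\ell^CL^{2\alpha}N^\beta L^{\eps-\gamma\kappa}$ instead, also for $\delta=0$. In either case, $A^\pm(T+r^2)<L^{-c}$ whp if the exponents are small.

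Stop each process when $A^\pm$ reaches $L^{-c}$. The stopped processes are bounded, and whp they are not stopped before time $T+r^2$. At that time, $\Pi^+=\Pi^-=e^{-\sum_kg(T_k)}$. Optional stopping gives
\begin{align*}
\Pi^+(s)-\mathcal E\le\E\big[e^{-\sum_kg(T_k)}\,\big|\,\F_s\big]\le\Pi^-(s)+\mathcal E,
\end{align*}
where $\mathcal E\ge0$ and $\E[\mathcal E]=O(\ell^{-A})$ for every $A$. By \eqref{lower}, whp nothing is absorbed before time $s$. Then by \eqref{close}, both $\Pi^+(s)$ and $\Pi^-(s)$ are within $L^{-c}$ of $\prod_i(1-\psi_U(X_i(s),s))$. This is the product in \eqref{decouple}, and the proof is complete. \qed

\section{Proofs of Theorems~\ref{moments} and \ref{gumbel}}\label{aapps}

Let $\delta=1/4$ in regime (S1) and $\delta=0$ in regime (S2). Let $s=\delta t_N$, and let $\Lambda$ be as in \eqref{Lambda}.

\begin{lemma}\label{enough}
Assume either (S2), or (S1) and (C). For every $\eps'>0$ there is $c>0$ such that $\Lambda((1+\eps')t_N)\ge N^c$ whp.
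\end{lemma}

\begin{proof}
It suffices to prove the following for each $\eps_1>0$. Whp, at time $s$ at least $N^{1-\delta-\eps_1}$ searchers lie within distance $(1-\delta+\eps_1)L$ of the target. Indeed, by \eqref{cork}, the target contains a ball of radius $c_0\eps_1L$ within distance $(1-\delta+2\eps_1)L$ of each such searcher. If it moves freely, it is in this ball at time $(1+\eps')t_N$ with probability at least
\begin{align*}
N^{-(1-\delta+2\eps_1)^2/(1-\delta+\eps')-o(1)}.
\end{align*}
Summing over these searchers gives the lemma when $\eps_1$ is small.

In regime (S2), the statement holds because $U_0$ is the support of $\mu$. Assume (S1) and (C), let $h_0=\max_{U_0}e\cdot x$, and define
\begin{align*}
\chi(x,t):=\exp\big(\lambda(e\cdot x-Lh_0)-\lambda^2t\big).
\end{align*}
This function is convex in $x$ and satisfies $(\partial_t+\Delta)\chi=0$. By \eqref{ito}, $\sum_i\chi(X_i,t)$ has nonnegative drift until $T_1$, and $T_1>s$ whp. For each $\eps>0$, its initial value is at least $2N^{1-\eps}$ whp.

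Since $e\cdot x-Lh_0\le\rho(x)$, Lemma~\ref{gauss} with $\nu=2\lambda$ gives $\sum_i\chi^2\le N^{1+2\delta+\eps}$ up to time $s$. The quadratic variation is thus at most $C\ell N^{3/2+\eps}$. Hence, for each small $\eps>0$, whp
\begin{align}\label{mass}
\sum_i\chi(X_i(s),s)\ge N^{1-\eps}.
\end{align}

We next locate the searchers that carry this sum. For a searcher at the point $Lx$, let $u=\dist(x,U_0)$ and $p=e\cdot x-h_0\le u$. Its term in \eqref{mass} is $N^{2p-\delta}$. Apply Lemma~\ref{gauss} with $\nu=uL/(2s)$ for $u$ in a fine finite grid. Whp, for every $u\in[0,3]$, at most $N^{1-u^2/\delta+\eps}$ searchers have $\rho\ge uL$ at time $s$. Now
\begin{align*}
1-\frac{u^2}\delta+2p-\delta=1-\frac{(u-\delta)^2}\delta-2(u-p).
\end{align*}
Fix $\eps_2>0$ and divide the range of $u$ into finitely many short intervals. If $\eps$ is small, it follows that the searchers with $|u-\delta|+(u-p)>\eps_2$ contribute $o(N^{1-\eps})$ to \eqref{mass}. Each of the others contributes at most $N^{\delta+2\eps_2}$. So at least $N^{1-\delta-3\eps_2}$ searchers satisfy $|u-\delta|+(u-p)\le\eps_2$.

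If $u=p=\delta$, then $x=x'+\delta e$, where $x'$ maximizes $e\cdot x'$ over $U_0$. By (C), such an $x$ is within $1-\delta$ of $\UT$. By compactness, the searchers just counted are within $(1-\delta+\eps_1)L$ of the target if $\eps_2$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moments}]
The lower bound is \eqref{lower}. For the upper bound, we may assume $\eps\le\beta$. Let $g$ equal $1$ until time $(1+\eps/2)t_N$, vanish after time $(1+\eps)t_N$, and be linear in between. By Lemma~\ref{enough}, whp the product in \eqref{decouple} is at most $\exp(-cN^c)$. Theorem~\ref{main} then gives, for every $A$,
\begin{align}\label{upper}
\P\big(T_k>(1+\eps)t_N\big)\le e^k\,\E\big[e^{-\sum_jg(T_j)}\big]=O(\ell^{-A}).
\end{align}

Now suppose that $\R^d\setminus\UT$ is bounded. Then $\sum_i|X_i|^2\le CNL^2$ at all times. By \eqref{ito}, this sum has drift at least $dN$ until $T_k$. Hence $\E[(T_k-t)_+\,|\,\F_t]\le CL^2$ for all $t$. Markov's inequality and iteration give $\P(T_k>2jCL^2)\le2^{-j}$, and so $\E[(T_k)^{2m}]\le CL^{4m}$. By \eqref{upper} and the Cauchy--Schwarz inequality, the event $\{T_k>(1+\eps)t_N\}$ contributes $o((t_N)^m)$ to $\E[(T_k)^m]$. Together with \eqref{lower}, this proves \eqref{formula}.
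\end{proof}

\begin{proof}[Proof of Theorem~\ref{gumbel}]
Let $d_i$ be the distance from $X_i(s)$ to the target, and write $t'=t-s$. For both types of target,
\begin{align*}
\Lambda(t)=\sum_ic_i\erfc\big(d_i/\sqrt{4t'}\big),
\end{align*}
where $c_i\in(0,1]$ does not depend on $t$. The $i$th term is at most
\begin{align*}
e^{-d_i^2/(4t')}=e^{-\lambda d_i+\lambda^2t'}\,e^{-(d_i-2\lambda t')^2/(4t')}.
\end{align*}
Since $d_i\ge L-\rho(X_i(s))$, Lemma~\ref{gauss} gives $\sum_ie^{-\lambda d_i+\lambda^2t'}\le N^{t/t_N-1}L^\eps$ whp, for each $\eps>0$. Thus $\Lambda((1-\eps')t_N)\to0$ in probability for each $\eps'>0$. Together with Lemma~\ref{enough}, this gives $b_N/t_N\to1$ in probability.

Fix $\eps'>0$, and let $t/t_N$ range over a sufficiently small neighborhood of $1$. Then $2\lambda t'$ is close to $(1-\delta)L$. By the two bounds above, the terms with $|d_i-(1-\delta)L|>\eps'L$ have a total that tends to zero uniformly. Each of the remaining terms tends to zero uniformly, and its logarithmic derivative in $t$ is
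\begin{align*}
(1+o(1))\frac{d_i^2}{4t'^2}=\frac{1+O(\eps')}{a_N}.
\end{align*}
Since $\eps'$ is arbitrary, for every $x\in\R$ we have $\Lambda(b_N+xa_N)\to e^x$ in probability, and the largest term of this sum tends to zero.

Let $g_0\ge0$ be bounded, Lipschitz, nonincreasing, and zero for large arguments. Put $g(t)=g_0((t-b_N)/a_N)$, and replace it by zero on the event, of vanishing probability, that it does not vanish after time $(1+\beta)t_N$. Its Lipschitz constant is $O(\ell^2/L^2)$, so Theorem~\ref{main} applies. The product in \eqref{decouple} equals
\begin{align*}
\exp\Big(-(1+o(1))\int(1-e^{-g})\,\dd\Lambda\Big).
\end{align*}
Integrating by parts and using that $\Lambda$ is monotone, we conclude that, in probability,
\begin{align*}
\E\big[e^{-\sum_kg_0((T_k-b_N)/a_N)}\,\big|\,\F_s\big]\to\exp\Big(-\int_\R(1-e^{-g_0(x)})\,e^x\,\dd x\Big).
\end{align*}
Any step function $\sum_j\theta_j\mathbf 1_{(-\infty,x_j]}$ with $\theta_j\ge0$ can be approximated from above and below by such $g_0$. The numbers of arrivals before the times $b_N+x_ja_N$ therefore converge jointly to those of a Poisson process with intensity $e^x\,\dd x$. This is \eqref{poisson}.
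\end{proof}

\end{document}
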